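\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On equivalence relations classified by unitary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that the basis problem for Borel equivalence relations, which has a negative answer in general, has a positive answer for the relations classified by irreducible representations.

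Let $A$ be a separable $C^*$-algebra and $E$ an equivalence relation. (1) If $E$ is Borel reducible to unitary equivalence of irreducible representations of $A$, then either $E$ is essentially countable or $E_2\le_BE$. (2) If $E$ is Borel reducible to almost everywhere equivalence of measurable fields of irreducible representations of $A$, then $E$ is essentially countable, or $E_2\le_BE$, or $E_3\le_BE$. The first statement extends Hjorth's dichotomy for the relations below $E_2$. It applies to unitary duals of locally compact groups, irreducible operators, factor representations, ergodic measure classes and circle-valued cocycles.

We also determine the ideals $I$ on $\omega$ for which $E_I$ is Borel reducible to unitary equivalence of arbitrary representations: they consist of the sets that are almost surely almost disjoint from a random subset of $\omega$. The alternative in (2) holds for all of them.
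\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility compares classification problems from different parts of mathematics. Its dichotomy theorems explain the failure of a given kind of classification by the presence of a canonical obstruction. The model is the theorem of Harrington, Kechris and Louveau~\cite{HKL}: a Borel equivalence relation has no real-valued complete invariants exactly when $E_0$ is Borel reducible to it.

The next natural class consists of the \emph{essentially countable} relations, those Borel reducible to a Borel equivalence relation with countable classes. Three obstructions to essential countability are classical: eventual equality $E_1$ of sequences of reals, the relation $E_2$ induced by the summable ideal, and $E_3=E_0^\omega$. Hjorth and Kechris~\cite{HK} proved that a relation below $E_3$ is either below $E_0$ or bireducible with $E_3$. For $E_2$ there is the following theorem.

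\begin{thm}[Hjorth~\cite{hjorth}]
If $E\le_BE_2$, then either $E$ is essentially countable or $E_2\le_BE$.
\end{thm}

Kechris and Mazur conjectured that these three obstructions suffice for all relations induced by Borel ideals. Farah~\cite{farahT} and Veli\v{c}kovi\'c~\cite{velickovic} refuted this with ideals built from Tsirelson's space. Answering a question of Hjorth and Kechris, Farah~\cite{farahI} went on to show that turbulent actions have no finite basis. Greb\'ik~\cite{grebik} found an infinite basis for non-classifiability by countable structures among actions of Polish groups with two-sided invariant metrics.

A different line of results comes from representation theory. Let $A$ be a separable $C^*$-algebra which is not of type I. Glimm~\cite{glimm} proved that unitary equivalence of its irreducible representations is not smooth; Kerr, Li and Pichot~\cite{KLP}, extending a theorem of Hjorth on discrete groups, proved that it is not classifiable by countable structures; and Farah~\cite{farahM} proved that $E_2$ is Borel reducible to it. See Lupini~\cite{lupini} for recent work comparing different algebras. These theorems concern the whole spectrum of $A$. They do not say what happens for a prescribed family of representations, or for a problem which merely has representations as complete invariants. This leads to the following case of the basis problem.

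\begin{problem}\label{prob}
Is there a finite basis for the equivalence relations which are classified by irreducible representations and are not essentially countable?
\end{problem}

We show that $E_2$ alone is such a basis. Irreducible representations are conveniently coded by pure states. For a separable unital $C^*$-algebra $A$, let $E(A)$ be the relation which holds between two pure states when their GNS representations are unitarily equivalent.

\begin{theorem}\label{dichotomy}
Let $A$ be a separable unital $C^*$-algebra, and let $E\le_BE(A)$. Then exactly one of the following holds:
\begin{enumerate}
\item[(1)] $E$ is essentially countable;
\item[(2)] $E_2\le_BE$.
\end{enumerate}
\end{theorem}

Since $E_2\le_BE(M_{2^\infty})$, this contains Hjorth's theorem. No approximation property of $A$ is assumed.

Theorem~\ref{dichotomy} is the one-point case of a result on direct integrals. Given a standard probability space $T$, let $E(A,T)$ be almost everywhere $E(A)$-equivalence of measurable maps from $T$ to the pure states of $A$. The relations below some $E(A,T)$ include $E_3$ and $E_2^\omega$. One more obstruction is needed for them, and only one.

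\begin{theorem}[Basis Theorem]\label{basis}
Let $A$ be a separable unital $C^*$-algebra, $T$ a standard probability space, and let $E\le_BE(A,T)$. Then exactly one of the following holds:
\begin{enumerate}
\item[(1)] $E$ is essentially countable;
\item[(2)] $E_2\le_BE$ or $E_3\le_BE$.
\end{enumerate}
\end{theorem}

Tsirelson's space is excluded from the stable Banach spaces by the theorem of Krivine and Maurey~\cite{KM}, and we exclude Tsirelson-type relations in an analogous way. To a point we attach a compact semigroup of limits of transition probabilities. When its identity is not isolated, this semigroup contains either small idempotents or a one-parameter semigroup. These give $E_3$ and $E_2$ respectively.

Many classification problems have irreducible representations as complete invariants.

\begin{corollary}\label{applications}
The dichotomy of Theorem~\ref{dichotomy} holds for every $E$ which is Borel reducible to one of the following relations:
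\begin{enumerate}
\item[(1)] equivalence of irreducible unitary representations of a second countable locally compact group;
\item[(2)] unitary equivalence of irreducible bounded operators on $\ell_2$;
\item[(3)] quasi-equivalence of factor representations of a separable $C^*$-algebra;
\item[(4)] equality modulo inner automorphisms in the automorphism group of a factor with separable predual;
\item[(5)] equivalence of ergodic quasi-invariant probability measures for a Borel action of a countable group;
\item[(6)] cohomology of circle-valued cocycles of an ergodic nonsingular action of a countable group.
\end{enumerate}
In particular, such an $E$ is classifiable by countable structures iff it is essentially countable.
\end{corollary}

For relations $E_I$ induced by ideals, which is the setting of the Kechris--Mazur conjecture, we can allow arbitrary representations. Let $\simeq_A$ be unitary equivalence of representations of $A$ on $\ell_2$, and let $\equiv_m$ be mutual absolute continuity of probability measures on $2^\omega$. Wang~\cite{wang} recently proved that $\R^\omega/c_0$ and $\R^\omega/\ell_p$ for $p>2$ are not Borel reducible to $\equiv_m$, and that unitary equivalence of bounded operators is strictly above $\equiv_m$. It turns out that ideals do not see this last difference, and that the ideals below either relation can be described exactly.

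\begin{theorem}\label{ideals}
Let $I$ be an ideal on $\omega$ containing the finite sets. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $E_I\le_B{\simeq_A}$ for some separable unital $C^*$-algebra $A$;
\item[(2)] $E_I\le_B{\equiv_m}$;
\item[(3)] there is a Borel probability measure $\lambda$ on $2^\omega$ such that
$$I=\{S\subseteq\omega:S\cap R\mbox{ is finite for $\lambda$-almost every }R\}.$$
\end{enumerate}
If they hold, then $E_I$ is essentially countable, or $E_2\le_BE_I$, or $E_3\le_BE_I$.
\end{theorem}

So the Tsirelson ideals of~\cite{farahT,velickovic} cannot be classified by operators up to unitary equivalence. We do not prove the Basis Theorem for every relation below $\simeq_A$; that extension is left as Question~\ref{Qgeneral}.

The sections are arranged in the following order. Section 2 collects the known facts that we use. Section 3 introduces $E(A,T)$ and a factorization property of transition probabilities. In section 4, we study the semigroups mentioned above and build reductions from their elements. In section 5, we prove Theorems~\ref{dichotomy} and~\ref{basis} and Corollary~\ref{applications}. Section 6 is devoted to Theorem~\ref{ideals}, and section 7 contains an example and two questions.

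\section{Preliminaries}

For equivalence relations $E,F$ on Polish spaces $W,X$, a \emph{reduction} of $E$ to $F$ is a map $f:W\to X$ with $wEw'\iff f(w)Ff(w')$. We write $E\le_BF$ when there is a Borel one. Our references for descriptive set theory are~\cite{gao,kanovei,kechris}.

We identify subsets of $\omega$ with points of $2^\omega$, and $k\in\omega$ with $\{0,\dots,k-1\}$. An ideal $I$ on $\omega$ induces the relation $SE_IS'\iff S\triangle S'\in I$. Fix a partition $(N_j)_{j\in\omega}$ of $\omega$ into infinite sets. Then $E_0$, $E_2$ and $E_3$ are induced by the ideal of finite sets and by
$$I_2=\Big\{S:\sum_{k\in S}\frac1{k+1}<\infty\Big\},\qquad I_3=\{S:S\cap N_j\mbox{ is finite for all }j\}.$$
Neither $E_2$ nor $E_3$ is essentially countable, and $E_2$ is not classifiable by countable structures (see~\cite{kanovei}).

\begin{lemma}[Kechris; see {\cite[Lemma 7.6.1]{kanovei}}]\label{criterion}
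Let $E$ be a Borel equivalence relation on $W$, and $g$ a Borel map from $W$ to a Polish space. If $g$ takes countably many values on each $E$-class, and $g(w)=g(w')$ implies $wEw'$, then $E$ is essentially countable.
\end{lemma}

The next lemma is a standard use of stabilizers (cf.~\cite{DH}).

\begin{lemma}\label{baire}
Let $I$ be $I_2$ or $I_3$. If there is a Baire measurable reduction $h$ of $E_I$ to $E$, then $E_I\le_BE$.
\end{lemma}

\begin{proof}
The map $h$ is continuous on a comeager set $C$. There are a partition of $\omega$ into finite intervals $J_i$ and sets $s_i\subseteq J_i$ such that $S\in C$ whenever $S\cap J_i=s_i$ for infinitely many $i$. Choose an infinite $L\subseteq\omega$ so sparse that $Q=\omega\setminus\bigcup_{i\in L}J_i$ is not in $I_2$ and meets each $N_j$ in an infinite set.

Now choose pairwise disjoint finite sets $F_n\subseteq Q$. For $I_2$, we require $\frac1{n+1}\le\sum_{k\in F_n}\frac1{k+1}\le\frac2{n+1}$. For $I_3$, we let $F_n$ be a singleton in the same $N_j$ as $n$. Then $S\mapsto h(\bigcup_{n\in S}F_n\cup\bigcup_{i\in L}s_i)$ is a continuous reduction.
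\end{proof}

We also need L\'evy's conditional Borel--Cantelli lemma (see~\cite[\S VII-2]{neveu}). Let $\Ex_k$ be the conditional expectations onto an increasing sequence of $\sigma$-algebras, and let $0\le f_k\le1$ with $f_k=\Ex_{k+1}f_k$. Then, up to a null set, $\sum_kf_k$ and $\sum_k\Ex_kf_k$ converge at the same points.

From now on, $A$ is a separable unital $C^*$-algebra. Its unitary group $U(A)$ is Polish in the norm topology, and its set $P(A)$ of pure states is Polish in the weak$^*$ topology. The group $U(A)$ acts continuously on $P(A)$ by $(u\phi)(a)=\phi(u^*au)$. The \emph{transition probability} of $\phi,\psi\in P(A)$ is
$$\tau(\phi,\psi)=1-\tfrac14\|\phi-\psi\|^2.$$
We use three classical consequences of the Kaplansky density theorem and the Kadison transitivity theorem (see~\cite[\S3.13]{pedersen}).
\begin{enumerate}
\item[(K1)] The $E(A)$-class of $\phi$ is its $U(A)$-orbit. It is also the set of vector states of the GNS representation of $\phi$.
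\item[(K2)] If $\phi,\psi$ are inequivalent, then $\tau(\phi,\psi)=0$. If they are given by unit vectors $\xi,\zeta$ in one irreducible representation, then $\tau(\phi,\psi)=|\langle\xi,\zeta\rangle|^2$.
\item[(K3)] Every element of $\ker\phi$ has the form $a+b^*$ with $\phi(a^*a)=\phi(b^*b)=0$.
\end{enumerate}

Finally, we recall von Neumann's criterion for product states. Two sequences $(\xi_k),(\zeta_k)$ of unit vectors in $\mathbb C^2$ define equivalent pure states of $M_{2^\infty}=\bigotimes_kM_2(\mathbb C)$ iff $\sum_k(1-|\langle\xi_k,\zeta_k\rangle|^2)<\infty$. So for any weights $w_k\ge0$, the relation induced by the summable ideal $\{S:\sum_{k\in S}w_k<\infty\}$ is continuously reducible to $E(M_{2^\infty})$. This covers both $E_0$ and $E_2$.

\section{Equivalence relations induced by fields of pure states}

Let $(T,\lambda)$ be a standard probability space, possibly with atoms.

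\begin{definition}
Let $X=L^0(T,P(A))$ and $G=L^0(T,U(A))$ be the spaces of measurable maps modulo null sets, with convergence in measure. For $x,y\in X$, we define
$$xE(A,T)y\iff x(t)E(A)y(t)\mbox{ for almost every }t.$$
The class of $x$ is denoted by $[x]$. We write $\tau(x,y)$ for the function $t\mapsto\tau(x(t),y(t))$, and put
$$d(x,y)=\Big(\int(1-\tau(x,y))\,d\lambda\Big)^{1/2}=\frac12\Big(\int\|x(t)-y(t)\|^2\,d\lambda(t)\Big)^{1/2}.$$
\end{definition}

The space $X$ is Polish, and $G$ is a Polish group acting continuously on it. The metric $d$ is $G$-invariant and induces a finer topology than that of $X$. The norm of $A^*$ is weak$^*$ lower semicontinuous, so Fatou's lemma shows that $d$ is lower semicontinuous on $X\times X$. We fix a countable dense subgroup $\Gamma$ of $G$.

\begin{lemma}\label{classes}
For each $x\in X$, we have
\begin{enumerate}
\item[(1)] $[x]=Gx$;
\item[(2)] $([x],d)$ is complete, and $\Gamma x$ is dense in it;
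\item[(3)] the map $g\mapsto gx$ from $G$ onto $([x],d)$ is continuous and open.
\end{enumerate}
In particular, $xE(A,T)y$ iff $\inf_{\gamma\in\Gamma}d(\gamma x,y)=0$, and $E(A,T)$ is Borel.
\end{lemma}

\begin{proof}
Clause (1) follows from (K1) and the Jankov--von Neumann uniformization theorem. Since $\|u\phi-\phi\|\le2\|u-1\|$, the isometric action of $G$ on $([x],d)$ is continuous. Thus $\Gamma x$ is dense.

By (K1) and (K2), each $E(A)$-class is a projective Hilbert space, and so is complete in norm. A $d$-Cauchy sequence in $[x]$ has a subsequence which is norm Cauchy at almost every $t$. Its pointwise limit lies in $[x]$, and is its $d$-limit by dominated convergence. This proves (2). Clause (3) is now Effros' theorem on transitive actions (see~\cite[\S3.2]{gao}).
\end{proof}

Purity is used through the following property.

\begin{lemma}\label{factor}
Let $y\in X$, $g,h\in G$ and $\eps>0$. There is a neighborhood $U$ of $y$ in $X$ such that, for all $z,z'\in U$,
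$$\|\tau(gz,hz')-\tau(gy,hy)\,\tau(z,z')\|_1<\eps.$$
\end{lemma}

\begin{proof}
It suffices to show that the norm tends to $0$ along any sequences $z_n,z_n'\to y$. By passing to almost everywhere convergent subsequences and using dominated convergence, we are left with the following claim. If $\phi_n,\psi_n\to\phi$ in $P(A)$ and $u,v\in U(A)$, then
$$\tau(u\phi_n,v\psi_n)-\tau(u\phi,v\phi)\,\tau(\phi_n,\psi_n)\to0.$$

Both terms vanish when $\phi_n$ and $\psi_n$ are inequivalent. So we may assume that they are given by unit vectors $\xi_n,\zeta_n$ in an irreducible representation $\pi_n$. By (K3), write $v^*u=\phi(v^*u)1+a+b^*$ with $\phi(a^*a)=\phi(b^*b)=0$. Then
$$|\langle\pi_n(v^*u)\xi_n,\zeta_n\rangle-\phi(v^*u)\langle\xi_n,\zeta_n\rangle|\le\phi_n(a^*a)^{1/2}+\psi_n(b^*b)^{1/2}\to0.$$
By (K2), the squared moduli of the two terms on the left are $\tau(u\phi_n,v\psi_n)$ and $\tau(u\phi,v\phi)\tau(\phi_n,\psi_n)$.
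\end{proof}

\section{Semigroups of types}

Let $\B=\{\beta\in L^\infty(T):0\le\beta\le1\}$ with the weak$^*$ topology. It is compact and metrizable, and its multiplication is separately continuous. The \emph{size} of $\beta\in\B$ is
$$s(\beta)=\int(1-\beta)\,d\lambda.$$
Note that $s$ is continuous, vanishes only at $1$, and satisfies $s(\beta\beta')\le s(\beta)+s(\beta')$.

\subsection{One-parameter semigroups}

Let us say that $\cS\subseteq\B$ is \emph{rich} if it is a closed subsemigroup and has elements of arbitrarily small positive size. The use of a minimal object together with a point of continuity in the next proof is taken from Krivine and Maurey~\cite{KM}.

\begin{theorem}\label{semigroup}
If $\cS$ is rich, then at least one of the following holds:
\begin{enumerate}
\item[(1)] $\cS$ contains idempotents of arbitrarily small positive size;
\item[(2)] there is $\beta\ne1$ in $\cS$ such that $\beta>0$ almost everywhere and $\beta^r\in\cS$ for all real $r>0$.
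\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (1) fails, and fix $\delta>0$ such that each idempotent of $\cS$ other than $1$ has size at least $\delta$. If $\beta\in\cS\setminus\{1\}$, then $\beta^n$ converges to the indicator of $\{\beta=1\}$, which is such an idempotent. So $s(\beta^n)$ increases to a limit $\ge\delta$, with increments at most $s(\beta)$. By compactness, every rich subset of $\cS$ therefore has elements of each size in $(0,\delta)$. By compactness again, the intersection of a chain of rich subsets of $\cS$ is rich. Zorn's lemma gives a minimal rich $\cM\subseteq\cS$.

Choose $\beta_j\in\cM\setminus\{1\}$ with $\sum_js(\beta_j)<\infty$. Let $\cM_n$ be the semigroup generated by $\{\beta_j:j\ge n\}$. Its closure is a semigroup by separate continuity, and so is rich. By minimality, each $\cM_n$ is dense in $\cM$.

The $L^2$-norm is lower semicontinuous on $\cM$, so its points of continuity are dense in $\cM$. Let $\beta$ be one of them with $0<s(\beta)<\delta$. Choose $p_n\in\cM_n$ with $p_n\to\beta$ in $\B$. Since $\|p_n\|_2\to\|\beta\|_2$, we have $p_n\to\beta$ in $L^2$.

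Fix $r>0$. Then $p_n^r\to\beta^r$ in $L^1$. Write $p_n=\prod_{j\ge n}\beta_j^{a_{n,j}}$, where the $a_{n,j}$ are natural numbers and only finitely many are nonzero for each $n$. Put $q_n=\prod_{j\ge n}\beta_j^{\lfloor ra_{n,j}\rfloor}\in\cM$. We have
$$q_n\prod_{j\ge n}\beta_j\le p_n^r\le q_n,$$
so $\|q_n-p_n^r\|_1\le\sum_{j\ge n}s(\beta_j)\to0$. Hence $\beta^r\in\cM$.

As $r\to0$, the functions $\beta^r$ converge to the indicator of $\{\beta>0\}$. This is an idempotent of $\cS$ of size at most $s(\beta)<\delta$, so it equals $1$.
\end{proof}

\subsection{Types and Borel reducibility}

In this subsection, $Y$ is a $\Gamma$-invariant subset of $X$. We assume that $Y$ carries a Polish topology which is finer than the one inherited from $X$, and in which $\Gamma$ acts by homeomorphisms.

\begin{definition}
Let $y\in Y$. A \emph{type} at $y$ is a limit in $\B$ of functions $\tau(\gamma_ny,y)$, where $\gamma_n\in\Gamma$ and $\gamma_ny\to y$ in $Y$. The set of types at $y$ is denoted by $\cS(y)$.
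\end{definition}

\begin{lemma}\label{types}
$\cS(y)$ is a closed subsemigroup of $\B$.
\end{lemma}

\begin{proof}
Let $F$ be the closure of $\{(\gamma y,\tau(\gamma y,y)):\gamma\in\Gamma\}$ in $Y\times\B$. Then $\cS(y)$ is the section of $F$ at $y$, so it is closed.

Let $(\gamma_m)$ and $(\gamma_n')$ witness that $\beta$ and $\beta'$ are types. Fix $m$. By Lemma~\ref{factor},
$$\lim_n\|\tau(\gamma_m\gamma_n'y,y)-\tau(\gamma_my,y)\,\tau(\gamma_n'y,y)\|_1=0.$$
Thus $(\gamma_my,\tau(\gamma_my,y)\beta')\in F$. Letting $m\to\infty$, we get $(y,\beta\beta')\in F$.
\end{proof}

Every sequence of types produces a copy of an ideal inside $Y$.

\begin{theorem}\label{realize}
Let $y\in Y$, let $(\beta_k)$ be a sequence in $\cS(y)$, and let
$$I=\Big\{S\subseteq\omega:\sum_{k\in S}(1-\beta_k)<\infty\mbox{ almost everywhere}\Big\}.$$
Then there is a continuous reduction $\theta:2^\omega\to Y$ of $E_I$ to $E(A,T)$.
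\end{theorem}

\begin{proof}
Fix a complete compatible metric $\rho$ on $Y$, and write $\Gamma=\{\sigma_i:i\in\omega\}$ with $\sigma_0=1$. We choose open neighborhoods $U_k$ of $y$ in $Y$, elements $\gamma_k\in\Gamma$, and successively finer finite measurable partitions $\cP_k$ of $T$. Let $\Ex_k$ be the conditional expectation given $\cP_k$, and put
$$b_k=\tau(\gamma_ky,y),\qquad\gamma_e=\gamma_0^{e(0)}\cdots\gamma_{k-1}^{e(k-1)}\quad(e\in2^k).$$
The requirements are:
\begin{enumerate}
\item[(a)] $\|\beta_k-\Ex_k\beta_k\|_1$, $\|\Ex_k(b_k-\beta_k)\|_1$ and $\|b_k-\Ex_{k+1}b_k\|_1$ are less than $2^{-k}$;
\item[(b)] $\overline{U_{k+1}}\cup\gamma_k\overline{U_{k+1}}\subseteq U_k$, and $\gamma_eU_{k+1}$ has $\rho$-diameter less than $2^{-k}$ for each $e\in2^{k+1}$;
\item[(c)] for all $z,z'\in U_{k+1}$ and $g,h\in\{\sigma_i\gamma_e:i\le k,\ e\in2^{k+1}\}$,
$$\|\tau(gz,hz')-\tau(gy,hy)\,\tau(z,z')\|_1<2^{-k}.$$
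\end{enumerate}
Start with $U_0=Y$ and a partition $\cP_0$ which is fine enough for $\beta_0$. Suppose $U_k$ and $\cP_k$ are given. Since $\beta_k$ is a type and $\cP_k$ is finite, there is $\gamma_k$ with $\gamma_ky\in U_k$ and $\|\Ex_k(b_k-\beta_k)\|_1<2^{-k}$. Next choose $\cP_{k+1}$ fine enough for $b_k$ and $\beta_{k+1}$. By Lemma~\ref{factor}, any sufficiently small $U_{k+1}$ then satisfies (b) and (c).

Let $\theta(S)$ be the unique point of $\bigcap_k\gamma_{S\upharpoonright k}\overline{U_k}$. By (b), the map $\theta$ is continuous, and
$$\theta(S)=\gamma_{S\upharpoonright k}\,\theta(S\setminus k),\qquad\theta(S\setminus k)\in U_k.$$

Let $S,S'\subseteq\omega$. Put $D=S\triangle S'$ and $\tau_k=\tau(\theta(S\setminus k),\theta(S'\setminus k))$. Apply (c) with $g=\gamma_k^{S(k)}$ and $h=\gamma_k^{S'(k)}$. It shows that $\tau_k$ is within $2^{-k}$ in $L^1$ of $b_k\tau_{k+1}$ if $k\in D$, and of $\tau_{k+1}$ otherwise. So for $k<m$,
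\begin{equation}\label{product}
\Big\|\tau_k-\tau_m\prod_{j\in D\cap[k,m)}b_j\Big\|_1<2^{1-k}.
\end{equation}
Let
$$N=\Big\{t\in T:\sum_{j\in D}(1-b_j(t))=\infty\Big\},\qquad B_k=\prod_{j\in D\setminus k}b_j.$$
The functions $B_k$ vanish on $N$ and increase to $1$ off $N$.

\medskip
{\bf Claim.} $\theta(S)E(A,T)\theta(S')$ iff $\lambda(N)=0$.

\emph{Proof of Claim.} Suppose $\lambda(N)=0$. Let $S_m=(S'\cap m)\cup(S\setminus m)$. For the pair $S,S_m$, the function $\tau_m$ in \eqref{product} equals $1$. Hence
$$\int\tau(\theta(S\setminus k),\theta(S_m\setminus k))\,d\lambda\ge\int B_k\,d\lambda-2^{1-k}.$$
Since $S_m\to S'$ and $d$ is lower semicontinuous, $\int\tau_k\,d\lambda$ has the same lower bound. So $\int\tau_k\,d\lambda\to1$. By (K1) and (K2), the states $\theta(S)(t)$ and $\theta(S')(t)$ are equivalent wherever some $\tau_k(t)$ is positive. This happens almost everywhere.

For the converse, let $m\to\infty$ in \eqref{product} to get $\int_N\tau_k\,d\lambda\le2^{1-k}$. For $i\le k$, apply (c) with $g=\sigma_i\gamma_{S\upharpoonright(k+1)}$ and $h=\gamma_{S'\upharpoonright(k+1)}$. We obtain
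$$\int_N\tau(\sigma_i\theta(S),\theta(S'))\,d\lambda\le\int_N\tau_{k+1}\,d\lambda+2^{-k}\le2^{1-k}.$$
As $k$ is arbitrary, $d(\sigma_i\theta(S),\theta(S'))^2\ge\lambda(N)$ for every $i$. If $\theta(S)$ and $\theta(S')$ are equivalent, Lemma~\ref{classes} gives $\lambda(N)=0$. This proves the claim.
\medskip

It remains to see that $\lambda(N)=0$ iff $D\in I$. Put $f_k=\Ex_{k+1}(1-b_k)$. By (a),
$$\sum_k\|f_k-(1-b_k)\|_1<\infty,\qquad\sum_k\|\Ex_kf_k-(1-\beta_k)\|_1<\infty.$$
By L\'evy's lemma, $\sum_{k\in D}f_k$ and $\sum_{k\in D}\Ex_kf_k$ converge at the same points up to a null set. So the same is true of $\sum_{k\in D}(1-b_k)$ and $\sum_{k\in D}(1-\beta_k)$.
\end{proof}

\section{The Basis Theorem}

Let $E$ be an equivalence relation on a Polish space $W$, and $f:W\to X$ a Borel reduction of $E$ to $E(A,T)$. Then $E$ is Borel, and $Z=\bigcup_{w\in W}[f(w)]$ is an invariant analytic subset of $X$.

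In this section, $\eps$ and $\eta$ denote rationals with $0<\eps<\eta$. We say that $B\subseteq X$ \emph{omits} $(\eps,\eta)$ if there are no $x\in B$ and $\gamma\in\Gamma$ with $\gamma x\in B$ and $\eps<d(x,\gamma x)<\eta$. These sets play the part of the grainy sets in the proof of Hjorth's theorem (see~\cite[Chapter 15]{kanovei}).

\subsection{Essential countability}

\begin{lemma}\label{countable}
Let $\cA$ be a countable family of Borel subsets of $X$. Let $\cA_{\eps,\eta}$ consist of its members which omit $(\eps,\eta)$, and let $C_{\eps,\eta}$ be their union. If
$$Z\subseteq\bigcup_\eta\bigcap_{\eps<\eta}C_{\eps,\eta},$$
then $E$ is essentially countable.
\end{lemma}

\begin{proof}
Topological notions inside a class refer to the metric $d$. For a Borel set $B\subseteq X$, let $B^*$ be the set of $x$ such that $B\cap[x]$ is comeager in some neighborhood of $x$ in $[x]$. Then $B^*$ is open in each class, and $B\setminus B^*$ is meager in each class. By Lemma~\ref{classes}(3), we have $x\in B^*$ iff $\{g:gx\in B\}$ is comeager in some neighborhood of $1$ in $G$. So $B^*$ is a countable union of Vaught transforms of $B$, and is Borel.

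We first observe:
\begin{enumerate}
\item[$(*)$] if $B$ omits $(\eps,\eta)$, then no two equivalent points of $B^*$ have distance in $(\eps,\eta)$.
\end{enumerate}
Otherwise, since $\Gamma$-orbits are dense in classes, there are $x$ and $\gamma$ with $x,\gamma x\in B^*$ and $\eps<d(x,\gamma x)<\eta$. These inequalities persist near $x$ in $[x]$. Comeager many $x'$ near $x$ satisfy $x',\gamma x'\in B$, which contradicts the assumption on $B$.

By an \emph{$\eta$-cell} we mean a set of the form
$$C(\eta,B,x)=\{x'\in B^*\cap[x]:d(x,x')<\eta\}\qquad(B\in\cA_{\eta/3,\eta},\ x\in B^*).$$
By $(*)$, for fixed $\eta$ and $B$ these sets partition $B^*\cap[x]$ into open sets of diameter at most $\eta/3$. Therefore each class contains only countably many cells.

Consider the Borel sets
$$R_\eta=\bigcap_{\eps<\eta}\bigcup\{B^*:B\in\cA_{\eps,\eta}\}.$$
Let $w\in W$. By hypothesis, $\bigcup_\eta R_\eta$ is comeager in $[f(w)]$. So for some $\eta$ the set $R_\eta\cap R_\eta^*$ meets $[f(w)]$, and then so does $R_\eta^*\cap B^*$ for some $B\in\cA_{\eta/3,\eta}$. The latter set is open in the class, so it contains some $\gamma f(w)$. Let $(\eta_w,B_w,\gamma_w)$ be the first such triple in a fixed enumeration. It is a Borel function of $w$. The cell $C_w=C(\eta_w,B_w,\gamma_wf(w))$ is open in its class and meets $R_{\eta_w}^*$, so it meets $R_{\eta_w}$.

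Let $\mathcal O$ be a countable base of $X$, and define
$$g(w)=\big(\eta_w,\ \{(B,O)\in\cA\times\mathcal O:C_w\cap B^*\cap O\ne\emptyset\}\big).$$
The set $C_w\cap B^*\cap O$ is open in $[f(w)]$, so it is nonempty iff it meets $\Gamma f(w)$. Hence $g$ is Borel. It takes countably many values on each $E$-class.

Suppose $g(w)=g(w')$, and write $\eta=\eta_w$. Fix $x\in C_w\cap R_\eta$. Given $\eps<\eta$, choose $B\in\cA_{\eps,\eta}$ with $x\in B^*$. Then $x$ is in the closure in $X$ of $C_{w'}\cap B^*$. This set has $d$-diameter at most $\eps$ by $(*)$. Since $d$ is lower semicontinuous, each of its points is within distance $\eps$ of $x$. As $\eps$ is arbitrary and $[f(w')]$ is $d$-complete, we get $x\in[f(w')]$. So $wEw'$, and Lemma~\ref{criterion} applies.
\end{proof}

\subsection{Finding a rich semigroup}

\begin{lemma}\label{rich}
If $E$ is not essentially countable, then there are a space $Y\subseteq Z$ as in subsection 4.2 and a point $y\in Y$ such that $\cS(y)$ is rich.
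\end{lemma}

\begin{proof}
After relativizing to a real parameter, we may assume that $X$ is recursively presented, that $Z$ is $\Sigma^1_1$, and that $d$ and the action of the enumerated group $\Gamma$ are $\Delta^1_1$. Let $\cA$ be the family of $\Delta^1_1$ subsets of $X$, and define $C_{\eps,\eta}$ as in Lemma~\ref{countable}.

A set omits $(\eps,\eta)$ iff it is independent for a certain $\Delta^1_1$ graph. So the usual separation and coding arguments (see~\cite[\S6]{KST}) give two facts. Every $\Sigma^1_1$ set omitting $(\eps,\eta)$ is contained in a $\Delta^1_1$ set omitting $(\eps,\eta)$; and $C_{\eps,\eta}$ is $\Pi^1_1$, uniformly in $\eps$ and $\eta$. Thus
$$Z_0=Z\setminus\bigcup_\eta\bigcap_{\eps<\eta}C_{\eps,\eta}$$
is $\Sigma^1_1$. It is nonempty by Lemma~\ref{countable}.

Let $Y=\{x\in Z:\omega_1^x=\omega_1^{\rm CK}\}$ with the Gandy--Harrington topology. Recall that $Y$ is $\Sigma^1_1$, that it meets each nonempty $\Sigma^1_1$ subset of $Z$, and that its $\Sigma^1_1$ subsets form a base for a Polish topology refining the original one (see~\cite[\S1.8]{gao}). Each $\gamma\in\Gamma$ is a $\Delta^1_1$ bijection preserving $Z$, so it acts on $Y$ as a homeomorphism.

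Let $U\subseteq Y$ be $\Sigma^1_1$, and fix $\eps<\eta$. Put $U'=U\setminus C_{\eps,\eta}$ and
$$U''=\{x\in U':\exists\gamma\in\Gamma\,(\gamma x\in U\mbox{ and }\eps<d(x,\gamma x)<\eta)\}.$$
Both sets are $\Sigma^1_1$. No nonempty $\Sigma^1_1$ subset of $U'$ omits $(\eps,\eta)$, so $U''$ is dense in $U'$. Hence $U'\setminus U''$ is nowhere dense in $Y$. There are countably many such sets, and we choose $y$ in the nonempty open set $Y\cap Z_0$ outside all of them.

Given $\eta$, there is $\eps<\eta$ with $y\notin C_{\eps,\eta}$. By the choice of $y$, each of its neighborhoods contains a point $\gamma y$ with $\eps<d(y,\gamma y)<\eta$. Since $\B$ is compact, there is $\beta\in\cS(y)$ with $\eps^2\le s(\beta)\le\eta^2$. Together with Lemma~\ref{types}, this shows that $\cS(y)$ is rich.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{basis} and~\ref{dichotomy}]
The alternatives exclude each other, since neither $E_2$ nor $E_3$ is essentially countable. Suppose that $E$ is not essentially countable. Take $Y$ and $y$ from Lemma~\ref{rich}, and apply Theorem~\ref{semigroup} to $\cS(y)$.

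In case (1) of that theorem, choose sets $T_j\subseteq T$ with $0<\lambda(T_j)<2^{-j}$ and $1-1_{T_j}\in\cS(y)$. Put $\beta_k=1-1_{T_j}$ for $k\in N_j$. Then
$$\sum_{k\in S}(1-\beta_k)=\sum_j|S\cap N_j|\,1_{T_j}.$$
Almost every point lies in only finitely many $T_j$. So the ideal $I$ of Theorem~\ref{realize} is $I_3$.

In case (2), put $\beta_k=\beta^{1/(k+1)}$. Then $(k+1)(1-\beta_k)\to-\log\beta$. The limit is finite almost everywhere and positive on a set of positive measure. So $I=I_2$.

In either case, Theorem~\ref{realize} gives a continuous reduction $\theta$ of $E_I$ to $E(A,T)$ with range in $Z$. By the Jankov--von Neumann theorem, there is a Baire measurable $h:2^\omega\to W$ with $f(h(S))\in[\theta(S)]$ for all $S$. It reduces $E_I$ to $E$, so $E_I\le_BE$ by Lemma~\ref{baire}. This proves Theorem~\ref{basis}.

When $T$ is a point, we have $E(A,T)=E(A)$ and $\B=[0,1]$. Then case (1) cannot occur, which proves Theorem~\ref{dichotomy}.
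\end{proof}

\subsection{Applications to classification problems}

\begin{proof}[Proof of Corollary~\ref{applications}]
Taking the state of a fixed unit vector reduces unitary equivalence of irreducible representations of $A$ to $E(A)$. So it is enough to give irreducible representations as complete invariants. All the constructions below are standard and Borel.

(1) Use the unitization of the full group $C^*$-algebra.

(2) Use the universal unital $C^*$-algebra generated by a contraction. To an operator $V$, assign the representation which sends the generator to $V/(1+\|V\|)$.

(3) We may assume that the algebra $A$ is unital. Let $\pi$ be a factor representation on a space with orthonormal basis $(e_i)$, and choose $c_i>0$ with sum $1$. The GNS representation $\pi'$ of $\sum_ic_i\langle\pi(\cdot)e_i,e_i\rangle$ is quasi-equivalent to $\pi$, and its cyclic vector is separating for $\pi'(A)''$. Let $J$ be the modular conjugation. Then $a\otimes b\mapsto\pi'(a)J\pi'(b^*)J$ is an irreducible representation of $A\otimes_{\max}A^{\rm op}$. By the uniqueness of the standard form~\cite{haagerup}, its class depends only on the quasi-equivalence class of $\pi$. Restriction to $A$ recovers that class.

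(4) Let the factor $M$ act in standard form, and let $A$ be a separable unital weakly dense $C^*$-subalgebra. To an automorphism $\alpha$, assign the irreducible representation $a\otimes b\mapsto\alpha(a)Jb^*J$ of $A\otimes_{\max}A^{\rm op}$. A unitary intertwines the representations for $\alpha$ and $\alpha'$ iff it belongs to $M$ and implements $\alpha'\alpha^{-1}$.

(5) and (6) We may assume that the group $\Lambda$ acts continuously on a compact metrizable space $Q$. An ergodic quasi-invariant measure $\mu$ and a circle-valued cocycle $c$ define a representation of $C(Q)\rtimes\Lambda$ on $L^2(\mu)$. Here $C(Q)$ acts by multiplication, and $\Lambda$ acts by the Koopman representation twisted by $c$. Since $C(Q)$ generates a maximal abelian algebra, the representation is irreducible by ergodicity. Two of these representations are equivalent iff the measures are equivalent and the cocycles are cohomologous. Take the state of the constant function $1$.

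The last assertion holds because essentially countable relations are classifiable by countable structures, while $E_2$ is not.
\end{proof}

\section{On ideals classified by representations}

\subsection{From reductions to unitary representations}

The first step of the next proof is Wang's compact averaging~\cite{wang}, with representations in place of measures. For measures, the link between quasi-invariance groups and unitary representations goes back to Host, M\'ela and Parreau~\cite{HMP}.

We use two theorems on a von Neumann algebra $M$ acting on a separable Hilbert space. By Kadison~\cite{kadison}, the vector states of $M$ form a norm closed set. By Haagerup~\cite{haagerup}, the group ${\rm Aut}(M)$, with pointwise norm convergence on the predual, is topologically isomorphic to a closed subgroup of the unitary group of a separable Hilbert space.

\begin{theorem}\label{unitary}
Let $K$ be a compact metrizable abelian group and $N$ a subgroup. Suppose the coset equivalence relation of $N$ is Borel reducible to $\simeq_A$. Then $N$ has a Polish group topology, finer than the one inherited from $K$, in which it is isomorphic to a closed subgroup of the unitary group of a separable Hilbert space.
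\end{theorem}

\begin{proof}
Let $x\mapsto\pi_x$ be a reduction. We may assume that all $\pi_x$ act on a space $H$ with a common cyclic unit vector $\xi$. To arrange this, tensor $A$ with the unitization of the compact operators on $\ell_2$, tensor each $\pi_x$ with the identity representation of that algebra, and take $\xi=\sum_i2^{-(i+1)/2}e_i\otimes e_i$. Intertwiners commute with the second tensor factor, so equivalence is unchanged.

Let $A_1=C(K)\otimes A$ act on $L^2(K;H)$, formed with Haar measure, by
$$(\Pi(f\otimes a)\zeta)(x)=f(x)\pi_x(a)\zeta(x).$$
The constant function $\Xi$ with value $\xi$ is cyclic. For $h\in K$, let $\alpha_h(f\otimes a)=f(\cdot-h)\otimes a$. After a translation of the variable, $\Pi\circ\alpha_h$ is the representation built in the same way from $x\mapsto\pi_{x+h}$. A unitary intertwining it with $\Pi$ commutes with $L^\infty(K)$, so it is decomposable and yields $\pi_x\simeq_A\pi_{x+h}$ for almost all $x$. Conversely, intertwiners of the fibers can be chosen measurably. Therefore
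\begin{equation}\label{spatial}
h\in N\iff\Pi\circ\alpha_h\mbox{ is unitarily equivalent to }\Pi.
\end{equation}

Let $M=\Pi(A_1)''$. For $h\in N$, there is a unique $\bar\alpha_h\in{\rm Aut}(M)$ with $\bar\alpha_h\circ\Pi=\Pi\circ\alpha_h$, and it is implemented by a unitary. Since $\Pi$ is faithful on $C(K)$, the homomorphism $h\mapsto\bar\alpha_h$ is injective.

Suppose $h_n\in N$ and $\bar\alpha_{h_n}\to\sigma$ in ${\rm Aut}(M)$. Every cluster point $h$ of $(h_n)$ in $K$ satisfies $\sigma\circ\Pi=\Pi\circ\alpha_h$. This equation determines $h$, so $h_n\to h$ in $K$. Let $\psi$ be the state of $M$ given by $\Xi$. The vector states $\psi\circ\bar\alpha_{h_n}$ converge in norm to $\psi\circ\sigma$, which is a vector state by Kadison's theorem. The GNS representation of $\psi\circ\sigma\circ\Pi$ is $\Pi\circ\alpha_h$. So $\Pi\circ\alpha_h$ is equivalent to a subrepresentation of $\Pi$.

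The same argument applies to $\sigma^{-1}$ and $-h$. Composing with $\alpha_h$, we see that $\Pi$ is equivalent to a subrepresentation of $\Pi\circ\alpha_h$. By the Schr\"oder--Bernstein theorem for representations and \eqref{spatial}, we have $h\in N$ and $\sigma=\bar\alpha_h$.

Thus $\{\bar\alpha_h:h\in N\}$ is closed in ${\rm Aut}(M)$, and $\bar\alpha_h\mapsto h$ is continuous into $K$. Haagerup's theorem completes the proof.
\end{proof}

\subsection{Ideals induced by random sets}

\begin{proof}[Proof of Theorem~\ref{ideals}]
(1)$\Rightarrow$(3). Apply Theorem~\ref{unitary} to the subgroup $I$ of $(2^\omega,\triangle)$. We get a Polish topology on $I$ and an embedding $S\mapsto V_S$ into a unitary group. Choose an orthonormal basis $(e_i)$ and $c_i>0$ with sum $1$, and put $\Phi(S)=\sum_ic_i\langle V_Se_i,e_i\rangle$. Then $\Phi$ is positive definite, and $S_n\to\emptyset$ in $I$ iff $\Phi(S_n)\to1$.

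The dual of the discrete group of finite sets is $2^\omega$. By Bochner's theorem, there is a probability measure $\lambda$ with
$$\Phi(F)=\int(-1)^{|F\cap R|}\,d\lambda(R)\qquad\mbox{for all finite }F\subseteq\omega.$$

Let $S\in I$. The subsets of $S$ form a closed subgroup of the Polish group $I$. By the open mapping theorem, its topology is the product topology. So, given $\eps>0$, there is $n$ with $\Phi(F)\ge1-\eps$ for all finite $F\subseteq S\setminus n$. Averaging over all $F\subseteq S\cap[n,m)$ gives
$$\lambda\{R:R\cap S\cap[n,m)=\emptyset\}\ge1-\eps.$$
As $m$ and $\eps$ are arbitrary, $S\cap R$ is finite for almost every $R$.

Conversely, suppose $S\cap R$ is finite for almost every $R$. For $n<m$,
$$1-\Phi(S\cap[n,m))\le2\lambda\{R:S\cap R\not\subseteq n\},$$
and the right side tends to $0$ as $n\to\infty$. So $(S\cap n)$ is a Cauchy sequence in the abelian Polish group $I$, and it converges there. Its limit in $2^\omega$ is $S$. Hence $S\in I$.

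(3)$\Rightarrow$(2). Let $R$ have law $\lambda$. Let $F$ be an independent random finite set taking each value with positive probability. Let $\mu_S$ be the law of $(R,(S\cap R)\triangle F)$ on $2^\omega\times2^\omega$. Its conditional measure over $R$ is purely atomic, and its set of atoms is the $E_0$-class of $S\cap R$. So $\mu_S\equiv_m\mu_{S'}$ iff $(S\triangle S')\cap R$ is finite for almost every $R$.

(2)$\Rightarrow$(1). By spectral multiplicity theory, the multiplication representation of $C(2^\omega)$ on $L^2(\mu)\otimes\ell_2$ is a Borel complete invariant for the class of $\mu$.

Finally, assume (3) and let $T=(2^\omega,\lambda)$. Let $\chi$ be a continuous reduction of $E_0$ to $E(M_{2^\infty})$. Sending $S$ to the field $R\mapsto\chi(S\cap R)$ is a continuous reduction of $E_I$ to $E(M_{2^\infty},T)$. So Theorem~\ref{basis} applies to $E_I$.
\end{proof}

\section{Further remarks}

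By Theorem~\ref{dichotomy}, $E_2$ is the only obstruction to classification by countable structures below $E(A)$. This does not remain true below $E(A,T)$ or below $\equiv_m$.

\begin{example}
Partition $\omega$ into sets $J_k$ $(k\ge1)$ with $|J_k|=2^{k^2}$, and put $d_k(S)=|S\cap J_k|/|J_k|$. Let
$$I=\{S:d_k(S)^{1/k}\to0\}=\bigcap_{j\in\omega}\Big\{S:\sum_k2^{jk}d_k(S)<\infty\Big\}.$$
The second description shows that $E_I\le_BE(M_{2^\infty},T)$ for a countably infinite $T$. It also shows that $I$ satisfies Theorem~\ref{ideals}(3). Indeed, first choose $j$ with probability $2^{-j-1}$, and then put each point of $J_k$ into $R$ independently with probability $\min\{1,2^{jk-k^2}\}$.

The first description shows that $E_I$ is a $c_0$-equality in the sense of Farah~\cite{farahII}. Its $k$-th space has diameter $1$ and is connected by steps of length $2^{-k}$. By~\cite[Theorem 3.7]{farahII}, a turbulent relation is Borel reducible to it, so $E_I$ is not classifiable by countable structures. On the other hand, every $c_0$-equality is Borel reducible to $\R^\omega/c_0$, while $E_2$ is not~\cite{hjorth}. So $E_2\not\le_BE_I$.
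\end{example}

\begin{question}
Suppose $E\le_BE(A,T)$ is not classifiable by countable structures. Is either $E_2$ or a turbulent $c_0$-equality Borel reducible to $E$?
\end{question}

Our proof of the Basis Theorem uses that the measure on $T$ is fixed, so that $\Gamma$ acts by isometries. For an arbitrary family of representations the central measure varies. A step taken in the construction of Theorem~\ref{realize} can then change the sizes of all later steps. Section 6 avoids this difficulty for ideals by translation invariance. We have not been able to avoid it in general.

\begin{question}\label{Qgeneral}
Suppose $E\le_B{\simeq_A}$, or just $E\le_B{\equiv_m}$, and $E$ is not essentially countable. Is $E_2$ or $E_3$ Borel reducible to $E$?
\end{question}

\end{document}
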